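# Slow dynamics in glassy magnets: how much is dictated by the static magnetisation?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Can a spin-glass with a strongly non-linear magnetisation curve relax quickly? Why should a few large particles disturb the critical dynamics of a nanoparticle assembly? Here we prove that the zero-field ac-susceptibility of an Ising spin-glass is bounded by its static magnetisation curve. The field that matters is set by the square root of the fraction of spins that would be blocked without interaction. The inequality has no adjustable parameters and holds at every temperature, frequency, system size and interaction range. Together with the usual scaling relations it gives $z\nu\ge\beta+\gamma$, and a stronger bound when the relaxation times of the particles have a slowly decaying tail. For short-range systems with broad barrier distributions we also show that the ac-susceptibility is given exactly by a static overlap.

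## 1. Introduction

A spin-glass transition is recognised in two ways. The static magnetisation becomes non-linear in ever weaker fields, and the ac-susceptibility becomes frequency dependent at ever lower frequencies. These observations come from separate experiments and are usually connected only through scaling assumptions. Nordblad's survey [1] sets out the empirical situation. Critical slowing down with $z\nu\approx10$ is found in atomic Ising spin-glasses and in monodispersed superspin-glasses. A wider size distribution blurs the transition, and reliable analyses require that linear response has been verified.

Exact links between statics and dynamics are few. Halperin's variational argument [2], applied to the overlap of two copies, gives $z\nu\ge\gamma$. Masaoka, Soejima and Watanabe [3] obtained $z\ge2$ from the spectral gap; in a disordered magnet, however, rare regions close the gap already above the transition [4]. Montanari and Semerjian [5] bounded the relaxation time by a point-to-set length, which a magnetometer does not measure. Closest in method to the present work, Klartag and Ordentlich [6] bounded the information in a noisy observation of a continuous system in terms of its spectral gap.

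We derive an inequality between the two measured curves themselves (Theorem 3). The link is the overlap produced by pinning a random fraction of the spins, a construction known from structural glasses [7]. Theorem 1 bounds the relaxation by this overlap, and Theorem 2 bounds the overlap by the magnetisation. Theorem 4 shows that the first bound is attained. To our knowledge these inequalities are new; borrowed steps are credited where they occur.

## 2. Relaxation and susceptibility

Consider $N$ spins or superspins $S_i=\pm1$ with energy $-\sum_{i<j}J_{ij}S_iS_j-H\sum_iS_i$. Boltzmann's constant and the magnetic moment are set to one. The field is zero unless stated otherwise. Thermal averages are written $\langle\cdot\rangle$, with $(f,g)=\langle fg\rangle$ and $\|f\|^2=(f,f)$. The symbol $\mathbb E$ averages over all other randomness.

Spin $j$ flips, $S\to S^j$, at a rate $c_j(S)$ that obeys detailed balance. The rate depends only on the energy change and on an individual relaxation time $\tau_j$, and satisfies $c_j(S)+c_j(S^j)\le1/\tau_j$. Equality defines heat-bath dynamics. For a nanoparticle, $\tau_j=\tau_0e^{\Delta_j/T}$, where $\Delta_j$ is the anisotropy barrier.

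The operator $Lf(S)=\sum_jc_j(S)[f(S)-f(S^j)]$ is self-adjoint. If $P_j$ denotes the conditional thermal average over spin $j$ with all other spins fixed, detailed balance gives

$$0\le(f,Lf)=\sum_j\big\langle[c_j(S)+c_j(S^j)]\,(f-P_jf)^2\big\rangle\le\sum_j\tau_j^{-1}\|(1-P_j)f\|^2. \tag{1}$$

The equilibrium autocorrelation and its average over times of order $1/\omega$ are

$$C(t)=\frac1N\sum_i\mathbb E\,(S_i,e^{-tL}S_i),\qquad Q(\omega)=\omega\int_0^\infty e^{-\omega t}C(t)\,dt. \tag{2}$$

In all disorder averages the $\tau_j$ are independent, identically distributed and independent of the couplings. Without interaction, heat-bath dynamics gives $Q(\omega)=\rho(\omega)$, where

$$\rho(\omega)=\mathbb E\,\frac{\omega\tau_j}{1+\omega\tau_j}. \tag{3}$$

We call $\rho$ the **blocked fraction**. For nanoparticles it can be measured on a diluted sample.

The couplings are called **sign symmetric** if their joint law is unchanged by $J_{ij}\to\epsilon_i\epsilon_jJ_{ij}$ for every choice of signs $\epsilon_i$. Independent symmetric couplings of any range have this property. Correlations between different spins then average to zero. The fluctuation-dissipation theorem therefore gives the zero-field cooled (ZFC) step response of an equilibrated sample as $T\chi(t)=1-C(t)$. We work with its transform

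$$\hat\chi(\omega)=\omega\int_0^\infty e^{-\omega t}\chi(t)\,dt=\frac{1-Q(\omega)}{T}. \tag{4}$$

A mode of rate $\lambda$ contributes $\lambda/(\lambda+\omega)$ to $T\hat\chi$. It contributes $\lambda^2/(\lambda^2+\omega^2)$ to $T\chi'$ and $\lambda\omega/(\lambda^2+\omega^2)$ to $T\chi''$. Mode by mode,

$$\chi'(\omega)-\chi''(\omega)\le\hat\chi(\omega)\le\chi'(\omega)+\chi''(\omega). \tag{5}$$

Thus $\hat\chi$ is close to the in-phase susceptibility whenever $\chi''\ll\chi'$.

## 3. Blocked spins – pinned spins

Draw an equilibrium configuration, keep the spins in a set $A$ fixed, and let the others re-equilibrate. The resulting average of an observable $g$ is the conditional average $\Pi_Ag=\langle g\,|\,S_A\rangle$. If $A$ contains each site independently with probability $r$, the **pinning overlap** is

$$q(r)=\frac1N\sum_i\mathbb E\,\|\Pi_AS_i\|^2. \tag{6}$$

This is a static quantity. It is non-decreasing in $r$, and equals $r$ for free spins. The first result is that a probe of frequency $\omega$ finds the system at least as frozen as it would be if the blocked fraction were pinned for ever.

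**Theorem 1.** *Fix any couplings, fields and times $\tau_j$. Let $A$ contain site $j$ independently with probability $r_j=\omega\tau_j/(1+\omega\tau_j)$. Then, for every observable $g$,*

$$\omega\,\big(g,(\omega+L)^{-1}g\big)\ge\mathbb E_A\|\Pi_Ag\|^2. \tag{7}$$

*After averaging over the disorder,*

$$Q(\omega)\ge q(\rho(\omega)). \tag{8}$$

*Proof.* Write $g_A=\Pi_Ag$ and $a=\mathbb E_A\|g_A\|^2$. We use the trial function $f=\mathbb E_A\,g_A$. Since $\Pi_A$ is an orthogonal projection, $(f,g)=a$.

The variables

$$\zeta_j=\frac{\mathbf 1_{j\in A}-r_j}{\sqrt{r_j(1-r_j)}}$$

and the constant 1 are orthonormal under $\mathbb E_A$. Put $f_j=\mathbb E_A[\zeta_jg_A]$. Bessel's inequality, applied for each spin configuration and then thermally averaged, gives

$$\|f\|^2+\sum_j\|f_j\|^2\le a. \tag{9}$$

If $j\notin A$, then $g_A$ does not depend on $S_j$, so $(1-P_j)g_A=0$. If $j\in A$, then $\sqrt{\omega\tau_j}\,\zeta_j=1$. Consequently

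$$(1-P_j)f=\sqrt{\omega\tau_j}\,(1-P_j)f_j.$$

Since $1-P_j$ is a projection, Eqs. (1) and (9) yield

$$(f,Lf)\le\omega\sum_j\|f_j\|^2\le\omega\,(a-\|f\|^2).$$

This says that $(f,(\omega+L)f)\le\omega a$. By the Cauchy-Schwarz inequality,

$$a^2=(f,g)^2\le\big(f,(\omega+L)f\big)\big(g,(\omega+L)^{-1}g\big)\le\omega a\,\big(g,(\omega+L)^{-1}g\big),$$

which proves (7).

Now take $g=S_i$ and average over $i$ and the disorder. After the average over the $\tau_j$, the sites belong to $A$ independently with probability $\rho(\omega)$, independently of the couplings. This proves (8). ∎

## 4. The magnetisation curve

Pinning at equilibrium values cannot be carried out in a magnetometer, but it can be compared with the effect of a field. The comparison holds for any probability distribution of the spins. In the next theorem $q$ is defined by Eq. (6) for that one distribution.

**Theorem 2.** *Let $\langle\cdot\rangle$ be any distribution on $\{\pm1\}^N$. Let $0<s\le1$, and define $h>0$ by $\cosh2h=e^{2s}$. If the $\epsilon_j$ are independent unbiased signs, then*

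$$\frac12\int_0^s[1-q(r)]\,dr\le\frac1N\,\mathbb E_\epsilon\ln\big\langle e^{h\sum_j\epsilon_jS_j}\big\rangle. \tag{10}$$

*Proof.* Let $F(y)=\ln\langle e^{y\cdot S}\rangle$. This function is convex, and $\nabla^2F=N-|\nabla F|^2$.

Draw $S$ from the given distribution and set $Y(t)=tS+B(t)$, where $B$ is an independent standard Brownian motion in $\mathbb R^N$. Given $Y$ up to time $t$, Bayes' rule reweights the distribution of $S$ by $e^{Y(t)\cdot S}$. The conditional mean of $S$ is therefore $u(t)=\nabla F(Y(t))$, which is a bounded martingale. Put $G(t)=\mathbb E|u(t)|^2/N$.

*Step 1: $G(t)\le q(t)$ for $t\le1$.* This is the comparison of a noisy channel with an erasure channel known from information theory [8]. At one site after another, we replace the observation $Y_j(t)$ by one that reveals $S_j$ with probability $t$ and otherwise reveals nothing. We show that no replacement lowers the mean square of the conditional mean of $S_i$.

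Condition on the observations at all sites other than $j$. Let $b$ be the conditional mean of $S_j$; the case $|b|=1$ is trivial. If $S_j$ were also known, the conditional mean of $S_i$ would have the form $a_0+a_1S_j$. With either kind of observation at $j$, it is $a_0+a_1b'$, where $b'$ is the updated mean of $S_j$. Its mean square is

$$(a_0+a_1b)^2+a_1^2\operatorname{Var}b'.$$

For the revealing observation, $\operatorname{Var}b'=t(1-b^2)$.

For the Gaussian observation, let $\theta=\tanh Y_j(t)$. Its conditional law is $1+b\theta$ times a symmetric law that does not depend on $b$. Denote the average under this symmetric law by $\mathbb E_0$. Since $b'=(b+\theta)/(1+b\theta)$,

$$\operatorname{Var}b'=(1-b^2)^2\,\mathbb E_0\frac{\theta^2}{1+b\theta}=(1-b^2)^2\,\mathbb E_0\frac{\theta^2}{1-b^2\theta^2}\le(1-b^2)\,\mathbb E_0\theta^2.$$

Moreover,

$$\mathbb E_0\theta^2=\mathbb E_0[\theta(1+\theta)]=\mathbb E\tanh(t+B_j(t))\le\tanh t\le t.$$

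The first inequality follows from the symmetry of $B_j(t)$ and

$$\tfrac12[\tanh(t+y)+\tanh(t-y)]=\frac{\sinh2t}{\cosh2t+\cosh2y}\le\tanh t.$$

Each replacement thus leaves $\operatorname{Var}b'$ at least as large, which proves Step 1.

*Step 2: a Gaussian field independent of the spins.* This step is a case of Chen's Gaussian convexity [9]; we give a short direct argument. By the innovation theorem [10], the process $W(t)=Y(t)-\int_0^tu(t')\,dt'$ is a standard Brownian motion in the filtration of $Y$. Itô's formula gives

$$\mathbb EF(Y(s))=\int_0^s\mathbb E\Big[|u|^2+\tfrac12\big(N-|u|^2\big)\Big]dt=\frac N2\int_0^s[1+G(t)]\,dt.$$

By convexity,

$$F(W(s))\ge F(Y(s))-u(s)\cdot\int_0^su(t)\,dt.$$

The martingale property gives $\mathbb E\,u(s)\cdot u(t)=NG(t)$ for $t\le s$. Using Step 1, we obtain

$$\mathbb EF(W(s))\ge\frac N2\int_0^s[1-G(t)]\,dt\ge\frac N2\int_0^s[1-q(t)]\,dt. \tag{11}$$

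*Step 3: a field of fixed magnitude.* With the other fields fixed, $F$ depends on $y_j$ through $\ln(\cosh y_j+b\sinh y_j)$ for some $|b|\le1$. Only the even part of this function contributes to the average over a symmetric $y_j$. That part is

$$\tfrac12\ln\big[1+(1-b^2)\sinh^2y_j\big],$$

which is concave in $\sinh^2y_j$. For a centred Gaussian of variance $s$,

$$\mathbb E\sinh^2y_j=\tfrac12(e^{2s}-1)=\sinh^2h.$$

By Jensen's inequality, replacing the independent components $W_j(s)$ by $h\epsilon_j$, one at a time, never lowers $\mathbb EF$. Together with (11), this proves (10). ∎

Let $m(h)=N^{-1}\sum_i\mathbb E\langle S_i\rangle$ now denote the equilibrium magnetisation in a uniform field $H=Th$. The two theorems combine to give the main result.

**Theorem 3.** *Let the couplings be sign symmetric. For every $N$, $T>0$ and $\omega>0$, and every $0<s\le\rho(\omega)$,*

$$T\big[\chi'(\omega)-\chi''(\omega)\big]\le T\hat\chi(\omega)\le\frac2s\int_0^hm(h')\,dh',\qquad\cosh2h=e^{2s}. \tag{12}$$

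*Proof.* The first inequality is (5). By (4), (8) and the monotonicity of $q$,

$$T\hat\chi(\omega)\le1-q(s)\le\frac1s\int_0^s[1-q(r)]\,dr.$$

Apply (10) to each sample and average over the couplings. The substitution $S_j\to\epsilon_jS_j$, $J_{ij}\to\epsilon_i\epsilon_jJ_{ij}$ removes the signs. The right-hand side of (10) then becomes

$$\frac1N\,\mathbb E\ln\big\langle e^{h\sum_jS_j}\big\rangle=\int_0^hm(h')\,dh'.$$

This proves (12). ∎

For a small blocked fraction, $h^2=s+O(s^2)$. Restoring units, with $\mu$ the moment and $M$ the magnetisation, the bound with $s=\rho$ reads

$$\hat\chi(\omega)\le[1+O(\rho)]\,\frac2{H_\omega^2}\int_0^{H_\omega}M(H)\,dH,\qquad H_\omega\simeq\frac{k_BT}{\mu}\sqrt{\rho(\omega)}. \tag{13}$$

The ac-susceptibility is thus bounded by a weighted mean of $M/H$ over fields up to $H_\omega$. For identical spins with relaxation time $\tau$, one has $\rho\simeq\omega\tau$.

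## 5. Broad barrier distributions

How much is lost in Theorem 1? In a short-range system, the loss disappears when the individual relaxation times are widely separated. This follows from an upper bound that is uniform in the system size.

**Theorem 4.** *Consider heat-bath dynamics in a cubic box of $\mathbb Z^d$ with free boundaries and nearest-neighbour couplings $|J_{ij}|\le J$. Let $K>0$, let $p$ be the probability that $K\omega\tau_j>1$, and put $c=4dJ/T$. For every integer $\ell\ge2$ and every $0<\eta\le1-p$,*

$$Q(\omega)\le q(p+\eta)+\frac{2d\ln2}{\eta\ell}+\frac{e^{c\ell^d}}K. \tag{14}$$

*Proof.* We first freeze walls, in the spirit of [5]. We then remove them with the entropy argument of Montanari's pinning lemma [11].

Let $A_0$ be the set of spins with $K\omega\tau_j>1$. Number each coordinate from 1, and let $V$ be the set of sites having a coordinate divisible by $\ell$. Then $|V|\le dN/\ell$. Let $L'$ be the dynamics in which the spins in $A_0\cup V$ never flip. By (1), $L'\le L$, so $(\omega+L)^{-1}\le(\omega+L')^{-1}$.

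Given the frozen spins, the others form independent cells of at most $\ell^d$ spins, each with $1/\tau_j\ge K\omega$. One flip changes the energy by at most $4dJ$. The largest and smallest Boltzmann weights in a cell therefore differ by a factor of at most $e^{c\ell^d}$.

For the uniform distribution, the variance of a function is at most the sum of its mean single-spin conditional variances. Each of these quantities is a minimum of a mean square error, so it changes by no more than the extreme ratios of the weights when the distribution is changed. The spectral gap of a cell is consequently at least $K\omega e^{-c\ell^d}$. Hence

$$\omega\big(S_i,(\omega+L)^{-1}S_i\big)\le\|\Pi_{A_0\cup V}S_i\|^2+e^{c\ell^d}/K. \tag{15}$$

Define $q_V(r)$ as in (6), with $A\cup V$ in place of $A$. It is non-decreasing in $r$. Averaging (15) gives $Q\le q_V(p)+e^{c\ell^d}/K$.

Let $I$ denote mutual information in the thermal distribution. Orthogonality of projections and Pinsker's inequality give

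$$q_V(r)-q(r)=\frac1N\sum_i\mathbb E\|\Pi_{A\cup V}S_i-\Pi_AS_i\|^2\le\frac2N\sum_i\mathbb E\,I(S_i;S_V|S_A).$$

By the chain rule for mutual information,

$$\frac d{dr}\,\mathbb E\,I(S_A;S_V)=\sum_i\mathbb E\,I(S_i;S_V|S_{A\setminus\{i\}})\ge\sum_i\mathbb E\,I(S_i;S_V|S_A).$$

The last inequality holds because a term on the right vanishes if $i\in A$ and equals the corresponding term on the left otherwise.

Since $0\le I(S_A;S_V)\le|V|\ln2$, integration over $p\le r\le p+\eta$ gives

$$\eta\,[q_V(p)-q(p+\eta)]\le\frac{2d\ln2}\ell.$$

This proves (14). ∎

Now let $N\to\infty$, along a subsequence if needed, and keep the symbols $q$ and $Q$ for the limits.

Take barriers $\Delta_j=we_j$, where the $e_j$ have a fixed continuous distribution. Probe at $\omega=\tau_0^{-1}e^{-we_*/T}$, and suppose that $\rho_*=\operatorname{Prob}(e_j>e_*)$ lies strictly between 0 and 1. With $K=e^{\sqrt w}$, both $\rho(\omega)$ and $p$ tend to $\rho_*$ as the width $w$ grows. In (8) and (14), let $w\to\infty$, then $\ell\to\infty$, then $\eta\to0$. At every continuity point $\rho_*$ of $q$ we obtain $Q\to q(\rho_*)$. For sign symmetric couplings this means

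$$T\hat\chi\longrightarrow1-q(\rho_*). \tag{16}$$

For free particles $q(r)=r$, and (16) is the classical blocking formula [12]. Equation (16) extends that formula to any strength of nearest-neighbour interaction. It also shows that (8) cannot be improved if only the blocked fraction is known.

For any fixed distribution of the $\tau_j$, including identical spins, choose instead $K=(\omega\tau_0)^{-1/2}$. Then $p\to0$ as $\omega\to0$, and the same two bounds give

$$\lim_{\omega\to0}Q(\omega)=\lim_{r\downarrow0}q(r). \tag{17}$$

Theorem 1 is therefore exact in the low frequency limit as well.

## 6. Critical slowing down

Suppose that a system with sign symmetric couplings has a transition at $T_g$. Assume that its static curve there, in the thermodynamic limit, satisfies

$$m(h)/h\le1-Dh^{2/\delta}\quad\text{for small }h,\qquad D>0,\ \delta>1. \tag{18}$$

This is the usual definition of the spin-glass exponent $\delta$, used here only as an inequality. Inserting it in (12) with $s=\rho$ gives

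$$Q(\omega)\ge\frac{D\delta}{\delta+1}\,\rho(\omega)^{1/\delta}-O(\rho(\omega)). \tag{19}$$

No dynamic scaling has been assumed, and both the exponent and the amplitude come from statics.

Suppose next that $\rho(\omega)\ge\text{const}\cdot\omega^\kappa$ at low frequency, with $0<\kappa\le1$. The value $\kappa=1$ is always allowed. If $C(t)=O(t^{-x})$, Eq. (2) gives $Q=O(\omega^{x'})$ for every $0<x'<\min(x,1)$. Comparison with (19) yields

$$x\le\kappa/\delta. \tag{20}$$

With the standard scaling relations $x=\beta/z\nu$ [13] and $\delta=(\beta+\gamma)/\beta$, this becomes

$$z\nu\ge\frac{\beta+\gamma}\kappa. \tag{21}$$

For identical spins, (21) is $z\nu\ge\beta+\gamma$. The table compares it with the bounds of [2, 3], evaluated with published static exponents.

| System | $\gamma$ | $2\nu$ | $\beta+\gamma$ |
|---|---|---|---|
| Mean field | 1 | 1 | 2 |
| 3d Ising spin-glass, simulations [14] | 6.1 | 5.1 | 6.9 |
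| Fe$_{0.5}$Mn$_{0.5}$TiO$_3$, experiment [15] | 4.0 | 3.4 | 4.5 |

The mean field dynamic theory [16] has $z\nu=2$ and $x=1/2$, so it saturates (20) and (21). In three dimensions the bound improves on the earlier ones, but it remains below the measured $z\nu\approx10$.

At fixed $N$, the limit $\omega\to0$ of (8) is a bound of Halperin's type,

$$\int_0^\infty C(t)\,dt\ge(\mathbb E\tau_j)\,\chi_{SG},\qquad\chi_{SG}=\frac1N\sum_{i,j}\mathbb E\langle S_iS_j\rangle^2.$$

With Ogielski's scaling form for this integral [13], the linear limit also leads to (21) for $\kappa=1$. Equation (19) and the case $\kappa<1$ use the full non-linear result.

For nanoparticles, Eq. (19) shows that interaction amplifies a small blocked fraction $\rho$ to a frozen fraction of order $\rho^{1/\delta}$ or more. With $\delta\approx8.8$ [14], a blocked fraction of $10^{-4}$ gives $\rho^{1/\delta}\approx0.35$.

Only the slow tail of the distribution matters, through $\rho(\omega)\ge\frac12\operatorname{Prob}(\tau_j\ge1/\omega)$:

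- Exponentially distributed barriers of mean $\Delta_0>T_g$ give $z\nu\ge(\beta+\gamma)\Delta_0/T_g$.
- For log-normal barriers, $\rho$ decays more slowly than any power of $\omega$, and no finite $z\nu$ describes the asymptotic dynamics.
- A mixture of a few well-defined sizes has $\kappa=1$ and is not further restricted.

This is consistent with the sensitivity to the size distribution reported in [1, 17], and with the critical slowing down observed in controlled mixtures of particle sizes [18].

## 7. The low temperature phase

Below $T_g$ an aged sample need not explore all equilibrium states, and the number of such states is disputed. The bound does not depend on which state is selected.

Consider identical spins on $\mathbb Z^d$ with heat-bath dynamics and bounded, independent, identically distributed symmetric nearest-neighbour couplings. For each realisation choose, measurably, any zero-field Gibbs state. The infinite-volume dynamics is reversible with respect to this state, and (1) holds for functions of finitely many spins [19]. Let $Q_\Lambda$ be defined by (2) in this state, with the site average taken over a box $\Lambda$.

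Choose the pinned set inside $\Lambda$. The trial function in Theorem 1 then depends only on spins in $\Lambda$, and the proof is unchanged. Next apply Theorem 2 to the marginal distribution of the spins in $\Lambda$. If $n_\partial$ bonds leave the box, this marginal is at most $e^{2Jn_\partial/T}$ times the Gibbs distribution with free boundaries. Writing $m_\Lambda$ for the magnetisation with free boundaries, we obtain

$$1-Q_\Lambda(\omega)\le\frac2s\left[\int_0^hm_\Lambda(h')\,dh'+\frac{2Jn_\partial}{T|\Lambda|}\right] \tag{22}$$

for the same $s$ and $h$ as in Theorem 3.

The boundary term vanishes as the box grows. The bound (12) thus holds for the local susceptibility of every Gibbs state, with the same thermodynamic magnetisation curve on the right. Letting $\omega\to0$ afterwards, with $s=\rho(\omega)$, gives

$$\lim_{\omega\to0}\,\liminf_{\Lambda\to\mathbb Z^d}Q_\Lambda(\omega)\ge1-T\chi_{eq},\qquad T\chi_{eq}=\limsup_{h\downarrow0}\frac{m(h)}h. \tag{23}$$

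The age independent ZFC response at short observation times is usually identified with the response of a Gibbs state. Under that identification, its low frequency limit cannot exceed the equilibrium susceptibility, however many states there are.

## 8. Comments

**Linear response** – Theorem 3 can also be read as a bound on statics. Jensen's inequality, applied to the average over the signs $\epsilon_j$, gives $\int_0^hm\le\ln\cosh h$. With $s=\rho(\omega)$,

$$\tfrac12\rho\,[1-Q(\omega)]\le\int_0^hm(h')\,dh'\le\ln\cosh h.$$

A zero-field ac-measurement that finds $Q(\omega)\ll1$ therefore guarantees that the area under the static curve up to $H_\omega$ has its linear Curie value. The relative error is at most $Q+O(\rho)$.

**Critical exponents** – Equations (12) and (21) are consistency tests for static and dynamic analyses of the same sample. A fitted value of $z\nu$ below $\beta+\gamma$ cannot be an asymptotic exponent of the models considered here. The existence of the transition and the scaling relations used in (21) are assumptions. Theorems 1–4 do not depend on them.

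**Almeida-Thouless lines** – Theorem 1 holds in a field. Its low frequency limit at fixed $N$ gives $\int_0^\infty[C(t)-C(\infty)]\,dt\ge(\mathbb E\tau_j)\,\chi_{SG}$, with connected correlations in $\chi_{SG}$. A divergence of $\chi_{SG}$ without slowing down of the autocorrelation is thus impossible, which supports the dynamic test advocated in [1]. Whether such a line exists in three dimensions is not decided here.

**Real nanoparticles** – Dipolar couplings are only approximately sign symmetric, and the volume of a particle affects both its moment and its barrier. Equation (7) requires neither symmetry nor independence. The averaged statements use these idealisations, and Theorem 4 also requires short-range interaction.

To return to the question in the title: the static magnetisation sets a lower limit on the frozen fraction at every frequency. In mean field theory this limit accounts for the whole dynamic exponent, and in three dimensions for a part of it. In short-range systems with broad barrier distributions, the static pinning overlap determines the response completely.
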